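\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\gstr}{$G_{2}$-structure}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hold}[2]{C^{#1,\alpha}_{#2}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Moduli of asymptotically cylindrical $G_{2}$-manifolds]
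{Moduli of asymptotically cylindrical $G_{2}$-manifolds by Moser's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nordstr\"om's theorem that the moduli space of
torsion-free exponentially asymptotically cylindrical \gstr s on a
$7$-manifold is a smooth manifold, immersed in de Rham cohomology by its
periods. One application of the implicit function theorem deforms the manifold
and its cross-section together, and Moser's method replaces the slice theorem.
No deformation theory of Calabi-Yau $3$-folds is needed.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian $7$-manifold has holonomy contained in $G_{2}$ exactly when its
metric comes from a torsion-free \gstr, that is, from a non-degenerate
$3$-form satisfying a non-linear first order equation. On a compact manifold
the cohomology class of the $3$-form is a local coordinate on the moduli space
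of such structures, as shown by Joyce \cite{joyce} and by Hitchin
\cite{hitchin}. Nordstr\"om \cite{jn} treated manifolds $M$ with an end
$X \times \bbr^{+}$, and structures that are exponentially asymptotically
cylindrical (EAC). His main theorem, restated below as theorem \ref{mainthm},
says that their moduli space $\cM_{+}$ is a smooth manifold immersed in
$H^{3}(M) \times H^{2}(X)$. The purpose of this paper is to prove it more
simply.

Two things make the EAC case harder than the compact one. The first is that the
Calabi-Yau structure on $X$ moves, and not all of its deformations extend
over~$M$. In \cite{jn} this is handled in stages. The Calabi-Yau moduli space
of $X$ is constructed, the locus where the obstructions vanish is shown to be
smooth, and then the equation on $M$ is solved over that locus with the help of
the Dirac operator. The second difficulty is the quotient by diffeomorphisms.
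It is taken using slices on $X$ and on $M$, which requires groups of
H\"older diffeomorphisms, control of stabilisers, and a theorem on the
asymptotics of isometries. The later accounts that we know of, in
\cite{thesis} and in Talbot's $S^{1}$-invariant version \cite{talbot}, follow
the same plan. Foscolo, Haskins and Nordstr\"om \cite{fhn} prove a related
theorem for ALC ends, with the asymptotic model held fixed.

The proof given here needs none of these stages. We work with all closed
$3$-forms that have a translation-invariant limit, making no assumption on that
limit. In this space the torsion-free condition is a single equation with
surjective derivative. The reason is an integration by parts (lemma
\ref{keylem}) which applies verbatim on $X \times S^{1}$ and on~$M$. The
implicit function theorem therefore retracts the closed structures near a given
one onto torsion-free ones, and the obstruction locus never has to be
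identified. The retraction also takes care of the quotient. It turns the
segment between two nearby solutions with equal periods into a path of
solutions, and this path is generated by a vector field. Thus the only
diffeomorphisms needed for the charts are flows of smooth vector fields.

Several ingredients are borrowed. The use of coclosed $2$-forms of type $14$,
lemma \ref{idlem} and the factor $\frac32$ in proposition \ref{gaugeprop} come
from Bryant \cite{bryant} and from Donaldson's work on manifolds with boundary
\cite[\S\S2--3]{donaldson}. The pointwise bound \eqref{pweq}, and the use of
periods to compare charts, are taken from \cite{jn}. Torsion-free
$S^{1}$-invariant structures whose metric need not be a product appear in
\cite{talbot}. Lemma \ref{periodlem} is a version of the Mazzeo--Melrose formula
for $b$-cohomology \cite{melrose}, and the isotopy argument is modelled on
Moser's \cite{moser}. No result of \cite{jn} is assumed.

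Section \ref{backsec} fixes notation and section \ref{statesec} states the
results. The linear theory is in section \ref{hodgesec}, and the smooth atlas on
$\cM_{+}$ is constructed in section \ref{defsec}. That completes the
counterpart of the proof in \cite{jn}. Section \ref{propsec} adds that
$\cM_{+}$ is Hausdorff and second countable, and finds its dimension.

\section{Background material}
\label{backsec}

\subsection{$G_{2}$-structures}

We recall some standard facts from \cite[\S\S2--3]{bryant} and
\cite[\S3.5 and Chapter 10]{joyce}. A \emph{\gstr} on an oriented $7$-manifold
is a $3$-form $\psi$ which at each point equals
\[ dx^{123} + dx^{145} + dx^{167} + dx^{246} - dx^{257} - dx^{347} - dx^{356} \]
in some oriented frame. This is an open condition. A \gstr{} determines a metric
$g_{\psi}$ and a $4$-form $\Theta(\psi) = *_{\psi}\psi$, both of which are
smooth and natural pointwise functions of~$\psi$. It is \emph{torsion-free} if
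$d\psi = 0$ and $d\Theta(\psi) = 0$. In that case $\psi$ is parallel and
$g_{\psi}$ is Ricci-flat. If $\psi$ is merely closed, it is still true
\cite[Proposition 1]{bryant} that
\begin{equation}
\label{bianchieq}
(v \ip \psi) \wedge d\Theta(\psi) = 0 \quad \text{for all vectors } v .
\end{equation}

A \gstr{} $\varphi$ gives orthogonal splittings
$\Lambda^{2} = \Lambda^{2}_{7} \oplus \Lambda^{2}_{14}$ and
$\Lambda^{3} = \Lambda^{3}_{1} \oplus \Lambda^{3}_{7} \oplus \Lambda^{3}_{27}$,
with projections $\pi_{d}$, where
\[ \Lambda^{2}_{7} = \{v \ip \varphi\}, \quad
\Lambda^{2}_{14} = \{\eta : \eta \wedge \Theta(\varphi) = 0\}, \quad
\Lambda^{3}_{1} = \bbr\varphi, \quad
\Lambda^{3}_{7} = \{{*}(\xi \wedge \varphi) : \xi \in \Lambda^{1}\} . \]
We have $|\xi \wedge \varphi| = 2|\xi|$ for a $1$-form $\xi$, and for a $2$-form
$\kappa$
\begin{equation}
\label{stareq}
{*}(\kappa \wedge \varphi) = 2\pi_{7}\kappa - \pi_{14}\kappa
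= 2\kappa - 3\pi_{14}\kappa .
\end{equation}
The derivative of $\Theta$ at $\varphi$ is $*J$, where
$J = \frac43\pi_{1} + \pi_{7} - \pi_{27}$. If $\varphi$ is torsion-free then
the Hodge Laplacian $\triangle$ commutes with all $G_{2}$-equivariant maps
between bundles of forms. We also use Bochner's theorem that Killing fields and
harmonic $1$-forms on a closed Ricci-flat manifold are parallel.

\subsection{Manifolds with cylindrical ends}

From now on $M^{7}$ is a connected oriented manifold obtained by attaching
$X \times [0,\infty)$ to a compact manifold with boundary~$X$. Extend the
coordinate $t$ smoothly over $M$, and let $\rho$ be a cut-off function
supported on the end and equal to $1$ for large~$t$. We regard
translation-invariant tensors on $X \times \bbr$ as $S^{1}$-invariant tensors on
the closed manifold
\[ Y = X \times \bbr/\mathbb{Z} . \]

Fix $\alpha \in (0,1)$. For $\delta \in \bbr$ let $\hold{k}{\delta}$ be the
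space of tensors $s$, of a given type, for which $e^{\delta t}s$ has finite
$C^{k,\alpha}$-norm in a metric that is a product on the end.

\begin{defn}
Given a rate $\delta > 0$, let $\cA_{k}$ be the Banach space of tensors
$s = s' + \rho s_{\infty}$, where $s' \in \hold{k}{\delta}$ and the
\emph{limit} $s_{\infty}$ is translation-invariant of class $C^{k,\alpha}$.
We write $\cA^{m}_{k}$ when the tensors are $m$-forms. Elements of the
Fr\'echet space $\cA = \bigcap_{k}\cA_{k}$ are called \emph{regular}.
\end{defn}

Tensor products, and smooth pointwise operations such as $\Theta$, define smooth
maps on these spaces and commute with taking limits.

A metric is \emph{EAC with rate $\delta$} if it is regular and its limit has the
form $g_{X} + dt^{2}$. A \gstr{} $\psi$ is EAC if it is regular, $\psi_{\infty}$
is a \gstr, and $g_{\psi}$ is EAC. The last condition says that the $1$-form
\[ \theta(\psi) = g_{\psi_{\infty}}(\partial_{t}, \cdot\,) \]
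on $Y$ equals $dt$. A diffeomorphism of $M$ is EAC if for large $t$ it has the
form $(\exp V) \circ \Psi_{\infty}$, where $V$ decays exponentially with all its
derivatives and $\Psi_{\infty}(x,t) = (\Xi(x), t+h)$ for a diffeomorphism $\Xi$
of $X$ and a constant~$h$.

\section{Statement of results}
\label{statesec}

Let $\cX_{\delta} \subset \cA^{3}$ be the space of torsion-free EAC \gstr s
with rate $\delta$. Give $\cX_{+} = \bigcup_{\delta > 0}\cX_{\delta}$ the
topology in which a set is open when it meets each $\cX_{\delta}$ in an open
set. Let $\cD_{+}$ be the group of EAC diffeomorphisms, of any rate, that are
isotopic to the identity. The moduli space is $\cM_{+} = \cX_{+}/\cD_{+}$ with
the quotient topology.

If $\beta$ is a closed $3$-form with limit $a + dt \wedge b$, its \emph{period}
is
\[ p(\beta) = ([\beta], [b]) \in H := H^{3}(M) \times H^{2}(X) . \]
An isotopy is a proper homotopy, so $\cD_{+}$ acts trivially on $H^{3}(M)$ and
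on the cohomology $H^{2}(X)$ of the end. Hence $p$ induces a continuous map
$\pi_{\cM} : \cM_{+} \to H$.

\begin{thm}[{Nordstr\"om \cite[Theorem 3.2]{jn}}]
\label{mainthm}
The space $\cM_{+}$ is a smooth manifold, and the map
$\pi_{\cM} : \cM_{+} \to H^{3}(M) \times H^{2}(X)$ is an immersion.
\end{thm}

We deduce this from a local existence and uniqueness statement. For
$\varphi \in \cX_{+}$ let $\epsilon_{1}(\varphi)$ be the square root of the
least positive eigenvalue of the Hodge Laplacian of $g_{X}$, on forms of all
degrees. It depends continuously on $g_{X}$ \cite{dodziuk}.

\begin{thm}
\label{localthm}
Let $\varphi \in \cX_{\delta_{0}}$. There is a splitting $H = T \oplus N$ such
that, writing $q(\psi)$ for the $T$-component of $p(\psi - \varphi)$, the
following hold whenever $0 < \delta < \min\{\delta_{0}, \epsilon_{1}(\varphi)\}$.
\begin{enumerate}
\item There is a continuous map $\sigma$ from an open neighbourhood $B$ of $0$
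in $T$ to $\cX_{\delta}$ such that $\sigma(0) = \varphi$,
$q \circ \sigma = \mathrm{id}$ and $p \circ \sigma$ is smooth.
\item There is an open neighbourhood $U_{\delta}$ of $\varphi$ in $\cX_{\delta}$
in which any two elements with the same value of $q$ lie in the same
$\cD_{+}$-orbit.
\end{enumerate}
\end{thm}

\section{Hodge theory}
\label{hodgesec}

Fix $\varphi$ and $\delta$ as in theorem \ref{localthm}. Metrics, Hodge stars
and type decompositions are those of $\varphi$ on $M$, and of $\varphi_{\infty}$
on~$Y$.

\subsection{Analysis of the Laplacian}

Let $\cH_{+}$ be the space of harmonic forms in $\hold{2}{\delta}$, and
$\cH_{\infty}$ the space of harmonic forms on~$Y$. The latter are all
translation-invariant. The Laplacian is asymptotic to
$-\partial_{t}^{2} + \triangle_{X}$, whose only critical weight in
$[-\delta, \delta]$ is~$0$. The Fredholm theory of Lockhart and McOwen \cite{lm}
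and Maz'ya and Plamenevski\u{\i} \cite{mp} therefore gives the following, for
any EAC metric (see also \cite[\S2.1]{hhn}).

\begin{thm}
\label{lmthm}
Let $k \geq 0$.
\begin{enumerate}
\item The map $\triangle : \hold{k+2}{-\delta} \to \hold{k}{-\delta}$ is
Fredholm, and its image contains every form in $\hold{k}{\delta}$ that is
$L^{2}$-orthogonal to $\cH_{+}$.
\item If $u \in \hold{k+2}{-\delta}$ and $\triangle u \in \hold{k}{\delta}$ then
$u \in \hold{k+2}{\delta} \oplus \rho\cH_{\infty} \oplus \rho t\cH_{\infty}$.
\end{enumerate}
\end{thm}

The only other linear analysis we need is Schauder theory.

\begin{lem}
\label{reglem}
Let $P$ be a uniformly elliptic second order operator on a tensor bundle, with
coefficients in $\cA_{k}$. If $u \in \cA_{2}$ and $Pu \in \cA_{k}$ then
$u \in \cA_{k+2}$. If $P$, $u$ and $Pu$ depend smoothly on a parameter in these
spaces, then $u$ depends smoothly on it in $\cA_{k+2}$.
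\end{lem}

\begin{proof}
Apply the interior Schauder estimates \cite[\S6.2]{morrey} first to $u_{\infty}$
on $Y$, and then to $u - \rho u_{\infty}$ on unit balls in $M$, over which the
weight varies by a bounded factor. This gives the first claim, together with
$\norm{u}_{\cA_{k+2}} \leq C(\norm{Pu}_{\cA_{k}} + \norm{u}_{\cA_{2}})$.
Applying this estimate to difference quotients gives the second.
\end{proof}

\subsection{Hodge theory on EAC manifolds}

Put $\hA_{k} = \cA_{k} \oplus \rho t\cH_{\infty}$. Forms in $\cH_{\infty}$ are
closed and coclosed, and $\delta < \delta_{0}$, so $d$ and $d^{*}$ map
$\hA_{k+1}$ to $\cA_{k}$. Likewise the type projections preserve~$\hA_{k}$.

\begin{prop}
\label{hodgeprop}
\leavevmode
\begin{enumerate}
\item The harmonic forms in $\cA_{2}$ are regular, closed and coclosed, and they
form a finite-dimensional space.
\item Every $\gamma \in \cA^{m}_{k}$ can be written as
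$\gamma = \triangle u + h + \rho h_{0}$, where $u \in \hA_{k+2}$ and
$h \in \cH_{+}$ are bounded linear functions of $\gamma$, and
$h_{0} \in \cH_{\infty}$ is the harmonic part of $\gamma_{\infty}$. If
$\gamma \in d^{*}\cA_{k+1}$ then $h$ and $h_{0}$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
If $u \in \cA_{2}$ is harmonic then $u_{\infty} \in \cH_{\infty}$, so $du$ and
$d^{*}u$ decay exponentially. Integration by parts then shows that they vanish.
The rest of (1) follows from theorem \ref{lmthm} and lemma \ref{reglem}.

For (2), solve $\gamma_{\infty} = \triangle w + h_{0}$ on $Y$ with $w$
invariant. Then $\gamma - \triangle(\rho w) - \rho h_{0}$ lies in
$\hold{k}{\delta}$. Let $h$ be its $L^{2}$-projection to $\cH_{+}$, and apply
theorem \ref{lmthm} to what remains. The solution can be chosen to be bounded
and linear in $\gamma$ because the kernel is finite-dimensional. If
$\gamma \in d^{*}\cA_{k+1}$ then $\gamma_{\infty}$ is coexact, so $h_{0} = 0$.
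Also $h = 0$, since forms in $\cH_{+}$ are closed, coclosed and exponentially
decaying.
\end{proof}

Let $\cZ \subset \cA^{3}_{2}$ be the subspace of closed forms.

\begin{lem}
\label{periodlem}
The map $p : \cZ \to H$ is surjective, with kernel $d\cA^{2}_{3}$.
\end{lem}

\begin{proof}
The forms on $M$ that are pulled back from $X$ for large $t$ make up a complex
which computes $H^{*}(M)$. Its closed $3$-forms realise every period in
$H^{3}(M) \times 0$, and the forms $d(\rho t b)$, with $b$ closed on $X$,
realise those in $0 \times H^{2}(X)$. Clearly $p$ vanishes on $d\cA^{2}_{3}$.

Suppose $p(\beta) = 0$, and write $\beta = \triangle u + h + \rho h_{0}$. Then
$\triangle du = -d(\rho h_{0})$, so $du$ is regular by lemma \ref{reglem}.
Subtracting $dd^{*}u$, we may therefore assume that $\beta$ is regular. Its
limit has the form $a + dt \wedge dc$. On the end put
\[ \gamma = -dt \wedge c
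- \int_{t}^{\infty} \partial_{t} \ip (\beta - \beta_{\infty}) \, dt' . \]
Then $\beta - d(\rho\gamma)$ is exact and equals $a$ for large $t$, so it has a
primitive in the complex above.
\end{proof}

We use the representatives found in this proof to regard $H$ as a space of
closed forms that are translation-invariant for large $t$. Thus
$\cZ = H \oplus d\cA^{2}_{3}$.

\subsection{Hodge theory of EAC $G_{2}$-manifolds}

For $\psi \in \cZ$ near $\varphi$ let $\tau(\psi) = *d\Theta(\psi) \in
\cA^{2}_{1}$. The derivative of $\tau$ at $\varphi$ is
$L = {*}d{*}J = -d^{*}J$. Write $\pi_{7}\tau(\psi) = v \ip \varphi$. By
\eqref{bianchieq}, $|\pi_{7}\tau(\psi)|^{2} =
\langle \tau(\psi), v \ip (\varphi - \psi) \rangle$, so pointwise
\begin{equation}
\label{pweq}
|\pi_{7}\tau(\psi)| \leq C\,|\psi - \varphi|\,|\tau(\psi)| .
\end{equation}
The right hand side vanishes to second order at $\varphi$, so $L\cZ$ consists of
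forms of type~$14$.

\begin{lem}
\label{idlem}
If $\xi$ is a $1$-form and $\eta$ is a $2$-form of type $14$, then
\[ d^{*}\pi_{14}d\xi = \tfrac23 d^{*}d\xi, \qquad
L\,d\eta = \triangle\eta - \tfrac32\pi_{14}dd^{*}\eta . \]
\end{lem}

\begin{proof}
The first identity follows from \eqref{stareq}, since $*(d\xi \wedge \varphi)$
is coclosed. Differentiating $\eta \wedge \Theta(\varphi) = 0$ and
$\eta \wedge \varphi = -{*}\eta$ gives $\pi_{1}d\eta = 0$ and
$\pi_{7}d\eta = \frac14{*}(d^{*}\eta \wedge \varphi)$. Hence
\[ L\,d\eta = d^{*}(d\eta - 2\pi_{7}d\eta)
= d^{*}d\eta + \tfrac12{*}(dd^{*}\eta \wedge \varphi) , \]
and \eqref{stareq} gives the second identity.
\end{proof}

In the space of coclosed forms of type $14$ in $\cA^{2}_{3}$, choose a closed
complement $\cW$ to the harmonic forms. On $\cW$ the operator $Ld$ equals
$\triangle$, and it is injective.

\begin{prop}
\label{gaugeprop}
If $\psi$ is close to $\varphi$ in $\cA_{3}$, then every $\gamma \in \cA^{2}_{3}$
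can be written as
\[ \gamma = V \ip \psi + \eta + \kappa , \]
with $V \in \cA_{3}$ a vector field, $\eta \in \cW$ and $\kappa \in \cA^{2}_{3}$
closed, all depending smoothly on $(\psi, \gamma)$.
\end{prop}

\begin{proof}
First let $\psi = \varphi$. Solve $\triangle u = d^{*}\pi_{14}\gamma$ with
$u \in \hA_{4}$. The function $d^{*}u \in \cA_{3}$ is harmonic, hence constant,
so $d^{*}du = d^{*}\pi_{14}\gamma$. Put $\kappa = \frac32 du$. Then
$\eta = \pi_{14}(\gamma - \kappa)$ is coclosed by lemma \ref{idlem}, and
$\pi_{7}(\gamma - \kappa) = V \ip \varphi$ defines~$V$. The harmonic component
of $\eta$ is closed, and we move it into $\kappa$.

Thus $Q_{\psi} : (V, \eta, \kappa) \mapsto V \ip \psi + \eta + \kappa$ has a
bounded right inverse $G$ when $\psi = \varphi$. For nearby $\psi$,
$G(Q_{\psi}G)^{-1}$ is a right inverse.
\end{proof}

The next lemma is the reason that the deformations are unobstructed. Let $\cC$
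be the space of all $\pi_{14}\kappa$, where
\begin{equation}
\label{kappaeq}
\kappa = d\xi + h + \rho h_{0}, \qquad \xi \in \cA^{1}_{2},
\end{equation}
and $h \in \cH_{+}$ and $h_{0} \in \cH_{\infty}$ are $2$-forms of type $14$.

\begin{lem}
\label{keylem}
Let $\chi = *d\zeta$ with $\zeta \in \cA^{4}_{2}$. If $\pi_{14}\chi \in \cC$ and
$|\pi_{7}\chi| \leq |\pi_{14}\chi|$ pointwise, then $\chi = 0$.
\end{lem}

\begin{proof}
Write $\pi_{14}\chi = \pi_{14}\kappa$ with $\kappa$ as in \eqref{kappaeq}.
Suppose first that $\chi$ and $\kappa$ decay exponentially and that $h_{0} = 0$.
Then
\[ \kappa \wedge d\zeta = d(\kappa \wedge \zeta), \qquad
(\kappa^{2} - h^{2}) \wedge \varphi
= d\bigl(\xi \wedge (\kappa + h) \wedge \varphi\bigr) \]
are derivatives of exponentially decaying forms, so their integrals vanish. By
\eqref{stareq} this means that, in $L^{2}$,
\[ \langle \chi, \kappa \rangle = 0, \qquad
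\norm{\pi_{14}\kappa}^{2} = 2\norm{\pi_{7}\kappa}^{2} + \norm{h}^{2} . \]
Therefore
\[ \norm{\pi_{14}\kappa}^{2} = -\langle \pi_{7}\chi, \pi_{7}\kappa \rangle
\leq \norm{\pi_{14}\kappa}\,\norm{\pi_{7}\kappa}
\leq \tfrac{1}{\sqrt2}\norm{\pi_{14}\kappa}^{2} , \]
and $\kappa$, $h$ and $\chi$ all vanish.

In general, apply this same calculation on the closed manifold $Y$ to
$\chi_{\infty}$ and $\kappa_{\infty} = d\xi_{\infty} + h_{0}$. It shows that
$\kappa_{\infty}$, $h_{0}$ and $\chi_{\infty}$ vanish, which is the case already
treated.
\end{proof}

\begin{prop}
\label{splitprop}
The space of forms of type $14$ in $\cA^{2}_{1}$ is a direct sum
$L\cZ \oplus \cC$ of closed subspaces.
\end{prop}

\begin{proof}
The intersection is zero by lemma \ref{keylem}. Let $\gamma$ have type $14$, and
write $\gamma = \triangle u + h + \rho h_{0}$ as in proposition \ref{hodgeprop}.
Then $h_{0}$ has type $14$. Put $\eta = \pi_{14}u \in \hA_{3}$, so that
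$d\eta \in \cZ$ and $d^{*}\eta \in \cA^{1}_{2}$. Applying $\pi_{14}$ and lemma
\ref{idlem} gives
\[ \gamma = L\,d\eta +
\pi_{14}\bigl(\tfrac32 dd^{*}\eta + \pi_{14}h + \rho h_{0}\bigr)
\in L\cZ + \cC . \]
Both summands are images of bounded maps from Banach spaces, so they are closed
by the open mapping theorem.
\end{proof}

\section{Deformation theory of EAC $G_{2}$-manifolds}
\label{defsec}

\subsection{Proof outline}

We define a map $F$ near $\varphi$ in $\cZ$ whose zeros are torsion-free, and
EAC up to an explicit change of the coordinate~$t$. Its derivative is
surjective, so there is a retraction $R$ onto its zero set. Applying $R$ to
$\varphi + T$ proves part (1) of theorem \ref{localthm}, and applying it to line
segments proves part~(2). We keep the notation of section \ref{hodgesec}.

\subsection{The equation}

Let $\Pi$ be the projection onto $L\cZ$ given by proposition \ref{splitprop},
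and let $\Pi_{\infty}$ take the harmonic part of a $1$-form on~$Y$. For
$\psi \in \cZ$ near $\varphi$ define
\[ F(\psi) = \bigl(\Pi\,\pi_{14}\tau(\psi), \;
\Pi_{\infty}(\theta(\psi) - dt)\bigr) \in L\cZ \times \cH^{1}_{\infty} . \]
This map is smooth and vanishes on $\cX_{\delta}$. The first component of
$DF_{\varphi}$ is~$L$.

\begin{lem}
\label{zerolem}
Let $\psi$ be a zero of $F$ close to $\varphi$. Then $\tau(\psi) = 0$. If $\psi$
is regular, then $\theta(\psi) = dt + df$ for a smooth function $f$ on $X$, and
$DF_{\psi}(\cL_{V}\psi) = 0$ for every vector field $V \in \cA_{3}$.
\end{lem}

\begin{proof}
We have $\pi_{14}\tau(\psi) \in \cC$, so $\tau(\psi) = 0$ by \eqref{pweq} and
lemma \ref{keylem}. Suppose that $\psi$ is regular. Then $\psi_{\infty}$ defines
a Ricci-flat metric on $Y$, for which the Killing field $\partial_{t}$ is
parallel. Hence $\theta(\psi) - dt$ is closed. It is invariant and has no
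harmonic part, so it has the form~$df$.

By naturality, the derivatives of $\Theta$ and $\theta$ in the direction
$\cL_{V}\psi = d(V \ip \psi)$ are $\cL_{V}\Theta(\psi)$ and
$\cL_{V_{\infty}}\theta(\psi)$. For the second we use that $V_{\infty}$ commutes
with~$\partial_{t}$. Both are Lie derivatives of closed forms, so they are
exact, and $DF_{\psi}(\cL_{V}\psi) = 0$.
\end{proof}

Define $T = p(\ker DF_{\varphi})$, and let $N$ be any complement of $T$ in~$H$.

\begin{prop}
\label{isoprop}
The map
\[ \cW \times N \to L\cZ \times \cH^{1}_{\infty}, \quad
(\eta, n) \mapsto DF_{\varphi}(d\eta + n) \]
is an isomorphism. The space $T$ does not depend on $\delta$.
\end{prop}

\begin{proof}
We first check that $DF_{\varphi}$ is surjective. Its first component is
surjective by definition. Let $\xi \in \cH^{1}_{\infty}$, and let $K$ be the
dual parallel vector field on~$Y$. Since $K \ip \varphi_{\infty}$ is closed and
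$\delta < \delta_{0}$, the form $\cL_{\rho tK}\varphi = d(\rho tK \ip \varphi)$
lies in~$\cZ$. By naturality it is in the kernel of $L$, and it changes the
limiting metric at the rate
$\cL_{tK}g_{\varphi_{\infty}} = dt \otimes \xi + \xi \otimes dt$. So
\begin{equation}
\label{sheareq}
DF_{\varphi}(\cL_{\rho tK}\varphi) = (0, \; \xi + \xi(\partial_{t})\,dt) ,
\end{equation}
and these values fill $0 \times \cH^{1}_{\infty}$.

By lemma \ref{periodlem}, $\cZ = \ker DF_{\varphi} + N + d\cA^{2}_{3}$. By
proposition \ref{gaugeprop} and lemma \ref{zerolem},
\begin{equation}
\label{exacteq}
d\cA^{2}_{3} = d\cW + \{\cL_{V}\varphi : V \in \cA_{3}\}
\subseteq d\cW + \ker DF_{\varphi} .
\end{equation}
Hence the map in the statement is surjective. If $DF_{\varphi}(d\eta + n) = 0$
then $n \in T$, so $n = 0$. Then $\triangle\eta = L\,d\eta = 0$, so $\eta = 0$.

By \eqref{exacteq}, a form $\beta \in H$ lies in $T$ if and only if
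$DF_{\varphi}(\beta + d\eta) = 0$ for some coclosed $\eta \in \cA^{2}_{3}$ of
type $14$. Such an $\eta$ solves $\triangle\eta = -L\beta$, and $L\beta$ is
regular with rate $\delta_{0}$. Theorem \ref{lmthm}(2), applied to the decaying
form $\eta - \rho\eta_{\infty}$, shows that $\eta$ lies in $\cA_{3}$ for every
rate below $\min\{\delta_{0}, \epsilon_{1}(\varphi)\}$. So the condition on
$\beta$ is independent of~$\delta$.
\end{proof}

\subsection{The retraction}

By the implicit function theorem there are an open ball $U$ about $\varphi$ in
$\cZ$ and a smooth map $\psi \mapsto (\eta(\psi), n(\psi)) \in \cW \times N$ on
$U$ such that
\[ R(\psi) = \psi + d\eta(\psi) + n(\psi) \]
satisfies $F(R(\psi)) = 0$, and $R(\psi) = \psi$ whenever $F(\psi) = 0$. Note
that $q(R(\psi)) = q(\psi)$. We take $U$ so small that lemma \ref{zerolem}
applies to each $R(\psi)$, and that the isomorphism of proposition
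\ref{isoprop} persists when $DF_{\varphi}$ is replaced by $DF_{R(\psi)}$.

\begin{prop}
\label{regprop}
If $U$ is small enough, then $R$ maps $U \cap \cA_{k}$ smoothly to $\cA_{k}$ for
every $k \geq 2$.
\end{prop}

\begin{proof}
By the chain rule $\tau(\psi) = a(\psi)\nabla\psi$, where $\nabla$ is the
Levi-Civita connection of $\varphi$ and $a$ is a smooth pointwise function. In
particular $L = a(\varphi)\nabla$. Since $L\,d\eta = \triangle\eta$ on $\cW$,
the equation $\tau(R(\psi)) = 0$ reads
\[ \triangle\eta + \bigl(a(R(\psi)) - a(\varphi)\bigr)\nabla d\eta
= -a(R(\psi))\nabla(\psi + n) . \]
Regard this as a linear equation for the $2$-form $\eta$. It is uniformly
elliptic if $U$ is small. Suppose that $\eta$ is a smooth function of
$\psi \in U \cap \cA_{k}$ with values in $\cA_{j}$, where $3 \leq j \leq k$.
Then the coefficients and the right hand side are smooth with values in
$\cA_{j-1}$, so lemma \ref{reglem} improves $j$ to $j+1$. By induction we reach
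$\cA_{k+1}$.
\end{proof}

For a smooth function $f$ on $X$, let $S_{f}$ be the time-one flow of
$-\rho f\partial_{t}$. For large $t$ it is the shear
$(x,t) \mapsto (x, t - f(x))$. Pulling back by $S_{f}$ preserves regularity and
periods, and is jointly continuous in $f \in C^{\infty}(X)$ and the regular
form.

\begin{proof}[Proof of theorem \ref{localthm}(1)]
For small $u \in T$, the form $R(\varphi + u)$ is regular and torsion-free, and
it depends continuously on $u$ in~$\cA$. By lemma \ref{zerolem},
$\theta(R(\varphi + u)) = dt + df_{u}$, where we normalise $f_{u}$ to have mean
zero on each component of~$X$. Put
\[ \sigma(u) = S_{f_{u}}^{*}R(\varphi + u) . \]
Then $\theta(\sigma(u)) = dt$, so $\sigma$ is a continuous map to
$\cX_{\delta}$, and $\sigma(0) = \varphi$. Its period is
$p(\varphi) + u + n(\varphi + u)$.
\end{proof}

\subsection{Moser's argument}

We first check that flows of regular vector fields do not identify more EAC
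structures than $\cD_{+}$ does.

\begin{lem}
\label{flowlem}
Let $V_{s}$, $s \in [0,1]$, be a smooth path of regular vector fields, with flow
$\Psi_{s}$. If $\psi$ and $\Psi_{1}^{*}\psi$ both lie in $\cX_{\delta}$, then
they are in the same $\cD_{+}$-orbit.
\end{lem}

\begin{proof}
The flow exists because $V_{s}$ is bounded. The flow of the limit of $V_{s}$
commutes with translations, so it has the form
$(x,t) \mapsto (\Xi_{s}(x), t + h_{s}(x))$. By Gronwall's inequality, applied to
the flow equation and its derivatives, $\Psi_{s}$ differs from this map by
$O(e^{-\delta t})$ in every $C^{k}$-norm. Therefore
$dt = \theta(\Psi_{1}^{*}\psi) = dt + dh_{1}$, and $h_{1}$ is locally constant.
If $h_{1}$ is constant then $\Psi_{1} \in \cD_{+}$. Indeed
$\Psi_{s} \circ S_{h_{s} - sh_{1}}$ is then an isotopy from the identity to
$\Psi_{1}$ through EAC diffeomorphisms.

This finishes the proof unless $X$ is disconnected. In that case $(M, g_{\psi})$
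is the product of a closed manifold and a line, by the Cheeger-Gromoll theorem
\cite{cg}. The unit vector field along the line is parallel, so it is regular
and its flow preserves~$\psi$. Its limit is parallel and dual to a form that is
exact on $X$, so it is $\partial_{t}$ on one end and $-\partial_{t}$ on the
other. Composing with this flow makes the two values of $h_{1}$ equal.
\end{proof}

\begin{proof}[Proof of theorem \ref{localthm}(2)]
Let $U_{\delta}$ be the intersection of $\cX_{\delta}$ with a small ball about
$\varphi$ in $\cA_{3}$, and let $\psi_{0}, \psi_{1} \in U_{\delta}$ have
$q(\psi_{0}) = q(\psi_{1})$. Both are fixed by $R$, so they are joined by the
path
\[ \psi_{s} = R\bigl((1-s)\psi_{0} + s\psi_{1}\bigr) . \]
By proposition \ref{regprop} this is a smooth path of regular zeros of $F$, and
it stays close to $\varphi$ in $\cA_{3}$. Lemma \ref{periodlem} gives
$\psi_{1} - \psi_{0} \in d\cA^{2}_{3} + N$. From the definition of $R$ it
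follows that $\dot\psi_{s} = d\gamma_{s} + n_{s}$, for smooth paths
$\gamma_{s} \in \cA^{2}_{3}$ and $n_{s} \in N$. Decomposing $\gamma_{s}$ by
proposition \ref{gaugeprop}, we obtain
\[ \dot\psi_{s} = \cL_{V_{s}}\psi_{s} + d\eta_{s} + n_{s} \]
with $V_{s} \in \cA_{3}$ and $\eta_{s} \in \cW$ smooth in $s$. Now
$DF_{\psi_{s}}$ annihilates $\dot\psi_{s}$, and it annihilates
$\cL_{V_{s}}\psi_{s}$ by lemma \ref{zerolem}. Hence
$DF_{\psi_{s}}(d\eta_{s} + n_{s}) = 0$, which forces $\eta_{s} = 0$ and
$n_{s} = 0$. Thus
\[ \dot\psi_{s} = \cL_{V_{s}}\psi_{s} . \]

The metrics $g_{s}$ of $\psi_{s}$ then satisfy $\cL_{V_{s}}g_{s} = \dot g_{s}$.
The divergence of this identity is a uniformly elliptic second order equation
for $V_{s}$, with regular coefficients and right hand side. By lemma
\ref{reglem}, $V_{s}$ is a smooth path of regular vector fields. The flow
$\Psi_{s}$ of $-V_{s}$ satisfies $\Psi_{s}^{*}\psi_{s} = \psi_{0}$, and lemma
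\ref{flowlem} completes the proof.
\end{proof}

\subsection{Constructing the moduli space}

What remains is formal, apart from the need to allow for all decay rates.

\begin{proof}[Proof of theorem \ref{mainthm}]
Given $\varphi \in \cX_{\delta_{0}}$, choose
$0 < \delta_{1} < \delta < \min\{\delta_{0}, \epsilon_{1}(\varphi)\}$ and take
$\sigma : B \to \cX_{\delta}$ from theorem \ref{localthm}. Shrink $B$ so that
$\sigma(B) \subseteq U_{\delta_{1}}$ and $\epsilon_{1} > \delta$ on $\sigma(B)$.
The induced map $\bar\sigma : B \to \cM_{+}$ is continuous, and it is injective
because $q$ is $\cD_{+}$-invariant. We claim that it is open.

Let $B' \subseteq B$ be open, and let $O \subseteq \cX_{+}$ be the union of the
orbits that meet $\sigma(B')$. By theorem \ref{localthm}(2), $O$ contains the
open subset $O' = U_{\delta_{1}} \cap q^{-1}(B')$ of $\cX_{\delta_{1}}$. Apply
theorem \ref{localthm} at a point $\varphi' \in \sigma(B')$, obtaining $q'$ and
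a family $\sigma'$ with values in $\cX_{\delta_{1}}$. Let
$\delta' \leq \delta_{1}$, and let $\psi$ be close to $\varphi'$ in
$\cX_{\delta'}$. Then $\sigma'(q'(\psi))$ is close to $\varphi'$ in
$\cX_{\delta_{1}}$, so it lies in~$O'$. It is also in the orbit of $\psi$, by
part (2) at $\varphi'$ with rate~$\delta'$. So $O$ contains a neighbourhood of
$\varphi'$ in $\cX_{\delta'}$ for all small~$\delta'$. The same then holds at
every point of $O$, since each element of $\cD_{+}$ acts as a homeomorphism of
$\cX_{\delta'}$ for small~$\delta'$. As the inclusions between the spaces
$\cX_{\delta'}$ are continuous, $O$ is open in $\cX_{+}$. This proves the claim.

The maps $\bar\sigma$ are therefore charts covering $\cM_{+}$. A transition
function has the form $q' \circ \sigma$, which is an affine function of
$p \circ \sigma$ and hence smooth. In a chart $\pi_{\cM}$ is $p \circ \sigma$.
This is an immersion, because $q \circ \sigma$ is the identity.
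\end{proof}

\section{Properties of the moduli space}
\label{propsec}

The proof of theorem \ref{mainthm} in \cite{jn} likewise ends with the
construction of the atlas. The point-set axioms are not discussed there, and the
dimension is the subject of a separate proposition. We treat both here, so that
the theorem holds under any of the usual definitions of a manifold. Nothing
above depends on this section.

\begin{prop}
The space $\cM_{+}$ is second countable and Hausdorff.
\end{prop}

\begin{proof}
Each $\cX_{\delta}$ is separable and metrisable in the topology of
$\cX_{\delta/2}$, so its image in $\cM_{+}$ is covered by countably many charts.
Countably many rates suffice, so $\cM_{+}$ is second countable.

Suppose that the orbits of $\varphi$ and $\varphi'$ have no disjoint
neighbourhoods. The charts provide sequences $\varphi_{n} \to \varphi$ and
$\varphi'_{n} \to \varphi'$ in some $\cX_{\delta}$, and $\Psi_{n} \in \cD_{+}$
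with $\Psi_{n}^{*}\varphi'_{n} = \varphi_{n}$. Let $(\Xi_{n}(x), t + h_{n})$ be
the limit of $\Psi_{n}$. The $\varphi_{n}$-volume of $\{t \leq r\}$ is
$v_{n}r + w_{n} + o(1)$ as $r \to \infty$, where $v_{n}$ and $w_{n}$ are
convergent sequences. Comparing with $\varphi'_{n}$ gives
$h_{n} = (w_{n} - w'_{n})/v'_{n}$, so $h_{n}$ is bounded.

In the metric of $\varphi'_{n}$, the curve $t \mapsto \Psi_{n}(x,t)$ has bounded
speed, and acceleration at most $Ce^{-\delta t}$. Here and below $C$ is
independent of $n$ and~$x$. The same holds in the limiting product metric, on
any interval $[t_{1}, \infty)$ where the cylindrical coordinate of the curve
exceeds $t + h_{n} - 1 > 0$. Integrating twice from infinity gives
\begin{equation}
\label{disteq}
\operatorname{dist}\bigl(\Psi_{n}(x,t), (\Xi_{n}(x), t + h_{n})\bigr)
\leq Ce^{-\delta t}
\end{equation}
on that interval. By continuity \eqref{disteq} therefore holds for all
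$t \geq t_{0}$, with $t_{0}$ independent of~$n$.

Isometries satisfy $\nabla d\Psi_{n} = 0$, so each derivative of
$\Psi_{n}^{\pm1}$ and of $\Xi_{n}^{\pm1}$ is bounded uniformly in~$n$. By the
Arzel\`a-Ascoli theorem and \eqref{disteq}, a subsequence of $\Psi_{n}$
converges uniformly to a diffeomorphism $\Psi$ which has
$\Psi^{*}\varphi' = \varphi$ and obeys the same estimate. Interpolating with the
bounds on the derivatives shows that $\Psi$ is EAC with rate $\delta/2$, and
that the convergence is uniform in $C^{1}$. So $\Psi$ is isotopic to $\Psi_{n}$
for large $n$. Thus $\Psi \in \cD_{+}$ and the two orbits coincide.
\end{proof}

For the dimension we use one more standard fact \cite[\S6.4]{melrose}. Identify
$H^{m}(X)$ with the harmonic forms on $X$. Let $A^{m} \subseteq H^{m}(X)$ be the
image of $H^{m}(M)$, let $E^{m}$ be its orthogonal complement, and let
$\cH^{m}_{0}$ be the space of regular harmonic $m$-forms on~$M$. Then the limits
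$a + dt \wedge b$ of the forms $\beta \in \cH^{m}_{0}$ fill
$A^{m} \oplus dt \wedge E^{m-1}$, and $\beta \mapsto ([\beta], b)$ is an
isomorphism $\cH^{m}_{0} \to H^{m}(M) \times E^{m-1}$.

\begin{prop}
\label{dimprop}
At every point, $\cM_{+}$ has dimension
\[ b^{3}(M) + b^{2}(X) - \dim A^{2} + b^{1}(M) - b^{1}(X) - 1 . \]
\end{prop}

\begin{proof}
By \eqref{exacteq} and the injectivity of $Ld$ on $\cW$, we have
$\ker L \cap \ker p \subseteq \ker DF_{\varphi}$. Together with \eqref{sheareq}
this gives $\dim T = \dim p(\ker L) - \dim\cH^{1}_{\infty}$. Note that
$\cH^{3}_{0} \subseteq \ker L$, since $J$ commutes with $\triangle$.

Any harmonic $2$-form $c$ on $X$ splits orthogonally as
$(K \ip \varphi_{\infty})|_{X} + c'$, where $K$ is parallel on $Y$ and $c'$ has
type $14$. Let $A' \subseteq A^{2}$ be the subspace on which $c' = 0$. We claim
that $p(\ker L) = p(\cH^{3}_{0}) \oplus (0 \times A')$. The forms
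$\cL_{\rho tK}\varphi$ give one inclusion. For the other, take
$\beta \in \ker L$. Modulo $\cH^{3}_{0}$ we can write
$\beta = d(\rho tc) + d\gamma$ with $c \in A^{2}$ and $\gamma \in \cA^{2}_{3}$.
The form $*J\beta$ is closed and $c$ extends to a closed form on $M$, so
\[ \int_{X} c \wedge {*}J(dt \wedge c + d\gamma_{\infty}) = 0 . \]
The term with $\gamma_{\infty}$ equals
$\pm\langle J(dt \wedge c), d\gamma_{\infty}\rangle_{L^{2}(Y)}$, which vanishes
because $J(dt \wedge c)$ is harmonic. The term with $K$ vanishes because
$*J\cL_{tK}\varphi_{\infty} = dt \wedge (K \ip \Theta(\varphi_{\infty}))$
restricts to zero on~$X$. Finally $dt \wedge c'$ has type $27$, so the integral
is $\pm\norm{c'}^{2}$. This proves the claim.

The map $\cH^{1}_{0} \to A'$,
$\xi \mapsto (\xi^{\sharp} \ip \varphi)_{\infty}|_{X}$ is injective, because
$\xi$ is parallel by Bochner's argument. Each $c \in A'$ is the limit of a form
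in $\cH^{2}_{0}$, so the image contains $(\pi_{7}c)|_{X}$. Since
$c \mapsto (\pi_{7}c)|_{X}$ is injective on $A'$, we get
$\dim A' = \dim\cH^{1}_{0}$. Hence
\[ \dim T = \dim\cH^{3}_{0} + \dim\cH^{1}_{0} - \dim\cH^{1}_{\infty} . \]
The three dimensions are $b^{3}(M) + b^{2}(X) - \dim A^{2}$,
$b^{1}(M) + b^{0}(X) - 1$ and $b^{1}(X) + b^{0}(X)$.
\end{proof}

\begin{rmk}
In \cite{jn} the dimension is given as
$b^{4}(M) + \frac12 b^{3}(X) - b^{1}(M) - 1$. The two expressions agree, by the
identities $b^{1}(X) = 2b^{1}(M)$ and
$\dim E^{2} = b^{4}(M) - b^{3}(M) + \frac12 b^{3}(X)$ found there.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bryant} R.~L. Bryant,
\emph{Some remarks on $G_{2}$-structures},
Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{cg} J.~Cheeger and D.~Gromoll,
\emph{The splitting theorem for manifolds of nonnegative Ricci curvature},
J. Differential Geom. 6 (1971), 119--128.

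\bibitem{dodziuk} J.~Dodziuk,
\emph{Eigenvalues of the Laplacian on forms},
Proc. Amer. Math. Soc. 85 (1982), 437--443.

\bibitem{donaldson} S.~Donaldson,
\emph{An elliptic boundary value problem for $G_{2}$-structures},
Ann. Inst. Fourier 68 (2018), 2783--2809; arXiv:1801.01806.

\bibitem{fhn} L.~Foscolo, M.~Haskins and J.~Nordstr\"om,
\emph{Complete noncompact $G_{2}$-manifolds with ALC asymptotics},
arXiv:2604.14704.

\bibitem{hhn} M.~Haskins, H.-J. Hein and J.~Nordstr\"om,
\emph{Asymptotically cylindrical Calabi-Yau manifolds},
J. Differential Geom. 101 (2015), 213--265; arXiv:1212.6929.

\bibitem{hitchin} N.~Hitchin,
\emph{The geometry of three-forms in six and seven dimensions},
arXiv:math/0010054.

\bibitem{joyce} D.~D. Joyce,
\emph{Compact manifolds with special holonomy},
Oxford University Press, 2000.

\bibitem{lm} R.~B. Lockhart and R.~C. McOwen,
\emph{Elliptic differential operators on noncompact manifolds},
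Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

\bibitem{mp} V.~G. Maz'ya and B.~A. Plamenevski\u{\i},
\emph{Estimates in $L_{p}$ and in H\"older classes and the Miranda-Agmon maximum
principle for solutions of elliptic boundary value problems in domains with
singular points on the boundary},
Math. Nachr. 81 (1978), 25--82.

\bibitem{melrose} R.~B. Melrose,
\emph{The Atiyah-Patodi-Singer index theorem},
A K Peters, 1993.

\bibitem{morrey} C.~B. Morrey,
\emph{Multiple integrals in the calculus of variations},
Springer, 1966.

\bibitem{moser} J.~Moser,
\emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{jn} J.~Nordstr\"om,
\emph{Deformations of asymptotically cylindrical $G_{2}$-manifolds},
Math. Proc. Cambridge Philos. Soc. 145 (2008), 311--348; arXiv:0705.4444
(whose numbering we follow).

\bibitem{thesis} J.~Nordstr\"om,
\emph{Deformations and gluing of asymptotically cylindrical manifolds with
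exceptional holonomy},
PhD thesis, University of Cambridge, 2008.

\bibitem{talbot} T.~Talbot,
\emph{Gluing and deformation of asymptotically cylindrical Calabi-Yau manifolds
in complex dimension three},
arXiv:1703.09201.

\end{thebibliography}

\end{document}
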